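# Synchronizing noisy nonidentical oscillators at any coupling strength by striped uncoupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Transient uncoupling turns off the coupling between two oscillators in a prescribed region of phase space. Simulations have shown that it can shift the thresholds of generalized synchronization. We prove that it can remove them. Our uncoupling region is a periodic family of thin slabs, almost tangent to the direction of a common noise. Under four explicit assumptions, this region gives almost sure exponential synchronization from all initial conditions, however weak the coupling and however strong the noise. The units may stay coupled for all but an arbitrarily small fraction of the time. We verify the assumptions for the dynamo–Lorenz system at every positive coupling strength and noise amplitude. Without noise, a different region gives a local result at every positive coupling strength.

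> *A weak link between two chaotic systems hardly changes their trajectories, so it seems unable to synchronize them. Between nonidentical systems, however, switching the link makes the velocity of the driven system jump. Two nearby trajectories meet a switching surface at slightly different times, and their separation changes as a result. Noise produces such encounters in abundance. We show how to arrange the surfaces so that the accumulated effect is a strong contraction.*

## I. Introduction

Two nonidentical chaotic oscillators are in generalized synchrony when the driven unit forgets its initial condition and is determined by the driver [1,2]. Diffusive coupling usually produces this state only above a threshold strength, and common noise may destroy it [3].

Transient uncoupling was introduced for identical units by Schröder *et al.* [4] and extended to nonidentical ones by Tandon *et al.* [5]. For a Lorenz oscillator driven by a dynamo, the simulations of Ref. [5] lowered the threshold coupling from $\varepsilon\approx3.7$ to $\varepsilon\approx3.4$. At $\varepsilon=5.2$ they raised the tolerable noise amplitude from $D\approx1.4$ to $D\approx2.5$. The region was chosen heuristically from local eigenvalues, and a system-independent construction was left open.

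Later work has mostly concerned identical units. Ghosh *et al.* refined the eigenvalue criterion [6], and Ghosh and Chakraborty found that such local criteria can fail [7]. Nazerian *et al.* reduced the average coupling needed by varying its strength with the state [8]. Jeter *et al.* analyzed periodic switching through a reduced linear model [9]. We know of no earlier proof that transient uncoupling globally synchronizes noisy nonidentical chaotic oscillators at arbitrarily weak coupling.

We give such a proof here. For the dynamo–Lorenz system it covers the whole quadrant $\varepsilon>0$, $D>0$. The region lies in the phase space of the driven unit, exactly as in Ref. [5].

Several ingredients are known. In one dimension, the derivative of a stochastic flow with discontinuous drift can be expressed through local time [10]. Almost sure synchronization for irregular drifts has been proved there under strong dissipation [11]. Rapidly oscillating coefficients can affect pairs of trajectories in ways that a single trajectory does not reveal [12], and multiplicative noise can stabilize [13]. Combining local stability with accessibility is a standard route to global synchronization [14]. Our contribution is a geometry in which a weak on–off coupling produces arbitrarily strong contraction of the coupled variable, although the noise enters another variable.

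## II. Striped uncoupling and generalized synchronization

Consider a driver $x\in\mathbb R^N$ and a response $y\in\mathbb R^N$ obeying

$$
\begin{aligned}
dx&=F(x)\,dt+De_2\,dW,\\
dy&=[G(y)+\varepsilon\chi\,(x_1-y_1)e_1]\,dt+De_2\,dW .
\end{aligned}\tag{1}
$$

Here $e_i$ are the coordinate vectors and $W$ is a standard Brownian motion. The switch $\chi$ is $0$ in the uncoupling region $\mathbb U$ and $1$ elsewhere. The fields $F,G$ are smooth and, with their first two derivatives, grow at most polynomially. We write $Z=(x,y)$ and $J=\partial G/\partial y$.

Following the auxiliary system method [2], let $y'$ be a second response with the same $x$ and $W$, switched according to its own position. We measure synchronization by the actual separation $\delta=y-y'$:

$$
\lambda^\perp=\limsup_{t\to\infty}\frac1t\ln|\delta(t)| .
$$

A classical one-dimensional example suggests what to do. Let $d\zeta=b(\zeta)dt+\nu\,dW$, with $b$ smooth, periodic and of zero mean. The stationary density $\varrho$ on the circle satisfies $\nu^2\varrho'=2b\varrho$, so the Lyapunov exponent is

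$$
\int b'\varrho=-\frac{2}{\nu^2}\int b^2\varrho .
$$

A short period makes the effect of $b$ on a trajectory negligible, but it does not make this exponent small. A small $\nu$ makes the exponent very negative. *Can a switched coupling imitate this when the noise is strong and enters a different equation?*

We let the noise cross the switching surfaces at a grazing angle. Choose a fraction $q\in(0,1/2]$, a tilt $\alpha\in(0,1]$ and a period $\ell>0$. With the vector $n$ of assumption (A1) below, set

$$
\zeta=n\cdot y-n_2x_2+\alpha y_2,\qquad
\mathbb U=\{\zeta\bmod\ell\in[0,q\ell)\}.\tag{2}
$$

If $n_2=0$, this region depends on $y$ alone. The noise amplitude of $\zeta$ is $\nu=\alpha D$.

The *mean system* is Eq. (1) with $\chi\equiv1-q$. We make four assumptions.

**(A1) Contraction on a hyperplane.** There are $\lambda_0>0$ and a symmetric positive definite matrix $M$ with $M_{11}=1$ such that, with $n=Me_1$ and $\|v\|^2=v^{\mathsf T}Mv$,
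$$v^{\mathsf T}MJ(y)v\le-\lambda_0\|v\|^2\quad\text{for all }y\text{ and all }v\text{ with }n\cdot v=0 .$$

**(A2) Confinement.** There are $c,C>0$ and a smooth function $\mathcal V(Z)\ge e^{c|Z|}$, with $|\nabla\mathcal V|/\mathcal V$ polynomially bounded, such that $\mathcal L\mathcal V\le C-c\mathcal V$. Here $\mathcal L$ is the generator of Eq. (1) with either $\chi\equiv0$ or $\chi\equiv1$.

**(A3) Nonidentity.** From every initial point, the mean system almost surely spends zero time in $\{x_1=y_1\}$.

**(A4) Accessibility.** For some constant $f_*$, the mean system with $D\,dW$ replaced by $f_*dt$ has a linearly stable equilibrium $Z_*=(x_*,y_*)$. Every triple $(x,y,y')$ of the mean system can be brought arbitrarily close to $(x_*,y_*,y_*)$ by replacing $W$ with a suitable continuous path starting at zero.

For $n=e_1$, (A1) is a uniform version of the Pecora–Carroll condition for complete replacement [15]. In general it is the constant-metric case of a control contraction condition [16]. It holds whenever *some* feedback $k(y)e_1$, of any strength, makes the response contract at rate $\lambda_0$ in a constant metric. Indeed, such a feedback contributes nothing to $v^{\mathsf T}MJv$ when $n\cdot v=0$.

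**Theorem 1.** *Let $\varepsilon>0$, $D>0$ and $q\in(0,1/2]$. Assume (A1)–(A4), and let $0<\lambda<\lambda_0$. For every sufficiently small $\alpha$, and then every sufficiently small $\ell$, the region (2) has the following properties.*

1. *From every initial triple $(x,y,y')$, almost surely $\lambda^\perp\le-\lambda$.*
2. *There is a stationary solution in which $y(t)$ is a measurable function of the driver's history up to time $t$. Every response to that driver converges to this solution almost surely.*
3. *The long-time fraction of time spent in $\mathbb U$ is $q+O(\ell)$. As $\ell\to0$, trajectories converge in probability to those of the mean system, uniformly on bounded time intervals.*

Thus the stripes attain, to any accuracy, every rate that unlimited feedback on the coupled equation can guarantee in a constant metric. By statement 3, they do so while barely changing individual trajectories over a given time interval.

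## III. Striped uncoupling in the dynamo–Lorenz system

The system studied in Refs. [3,5] is Eq. (1) with

$$
\begin{aligned}
F(x)&=(x_2x_3-\mu x_1,\ (x_3-\gamma)x_1-\mu x_2,\ 1-x_1x_2),\\
G(y)&=(\sigma(y_2-y_1),\ \rho y_1-y_2-y_1y_3,\ y_1y_2-\beta y_3),
\end{aligned}
$$

and $(\mu,\gamma,\sigma,\rho,\beta)=(1.7,\,0.5,\,10,\,35,\,8/3)$.

**Corollary.** *For all positive $\mu,\gamma,\sigma,\rho,\beta,\varepsilon,D$ and all $q\in(0,1/2]$, Theorem 1 applies with $\lambda_0=\min(1,\beta)$ and*
$$\mathbb U=\{y:(y_1+\alpha y_2)\bmod\ell\in[0,q\ell)\}.$$

We verify the assumptions in turn.

### A. Contraction and nonidentity

Take $M$ to be the identity. If $v_1=0$, then $v^{\mathsf T}Jv=-v_2^2-\beta v_3^2$. This is (A1).

For (A3), we use two standard facts. At almost every time at which an Itô process takes a given value, its noise coefficient vanishes, by the occupation time formula [17]. If the process is differentiable, its derivative vanishes at almost all such times.

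At almost every time with $x_1=y_1$, differentiation therefore gives
$$x_2x_3-\mu x_1-\sigma(y_2-y_1)=0 .$$
The noise coefficient of this expression is $D(x_3-\sigma)$, so $x_3=\sigma$. Differentiating again gives $x_1x_2=1$. The noise coefficient of $x_1x_2$ is $Dx_1$, so $x_1=0$. These last two equations are incompatible, which proves (A3).

### B. Confinement

We start with the dynamo. Put
$$z=x_3-\gamma/2,\quad r^2=x_1^2+x_2^2,\quad p=x_1x_2,\quad \varrho^2=1+r^2+2z^2,\quad b=(z/\varrho)^3 .$$
Direct calculation gives

$$
\begin{gathered}
\mathcal Lr^2=4zp-2\mu r^2+D^2,\qquad \mathcal Lp=zr^2+O(r^2),\qquad \mathcal L\varrho\le C-\mu r^2/\varrho,\\
|\mathcal Lb|\le C(1+r^2)/\varrho,\qquad |\partial_{x_2}b|\le3|b|r/\varrho^2 .
\end{gathered}
$$

The damping fails to confine $\varrho$ near the $x_3$ axis, so we add two bounded corrections. Let $f(u)=\int_0^u(1+t^2)^{-3/4}dt$ and $k(v)=v/(1+v)$. Then $|f''|\le f'$ and $|k''|\le2k'$. With $L\ge1$, $v=Lr^2$, $0<c_1\le1$ and $c_2=c_1/128$, define
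$$V=\varrho-c_1b\,f(Lp)-c_2k(v).$$

Below, $f$ and its derivatives are evaluated at $Lp$, and only $C_L$ depends on $L$. The product and chain rules give

$$
\begin{aligned}
\mathcal L(bf)&\ge vf'\,(z^4-C_L|z|^3)/\varrho^3-C(1+r^2)/\varrho,\\
\mathcal Lk&\ge D^2Lk'-vk'(2|z|+C_L),\\
(\partial_{x_2}V)^2&\le C+c_1C_L|b|vf'+c_2C_Lvk' .
\end{aligned}
$$

Fix $c_1$ small, independently of $L$, and use $z^4-C_L|z|^3\ge z^4/2-C_L$ with a larger constant on the right. For $\varrho$ sufficiently large depending on $L$,

$$
e^{-V}\mathcal Le^V\le C_0-\frac{\mu r^2}{2\varrho}-\frac{c_1vf'z^4}{2\varrho^3}+2c_2\varrho vk'-c_2D^2Lk',
$$

where $C_0$ is independent of $L$.

If $r^2\ge\varrho^2/4$, then $vk'\le4/\varrho^2$, and the right side tends to $-\infty$ as $\varrho\to\infty$. Otherwise $z^2\ge\varrho^2/4$. Since $f'\ge(1+v)^{-3/2}\ge k'$, the right side is then at most

$$
C_0-\frac{\mu v}{2L\varrho}-\frac{2c_2\varrho v}{(1+v)^{3/2}}-\frac{c_2D^2L}{(1+v)^2}.
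$$

Choose $L$ so that this is below $-1$ for $v\le1$. For $v\ge1$, at least one of the two middle terms has magnitude at least a constant times $\varrho^{1/3}$, as one sees by comparing $v$ with $\varrho^{4/3}$. Hence $\mathcal Le^V\le C-e^V$ everywhere.

For the response, put $U^2=1+y_1^2+y_2^2+(y_3-\sigma-\rho)^2$. The usual Lorenz energy cancellation gives, for $0<\kappa\le1$ and either value of $\chi$,
$$\mathcal Le^{\kappa U}\le\kappa e^{\kappa U}(C+\varepsilon|x_1|-cU).$$
The right side is at most $-\kappa e^{\kappa U}$ unless $cU\le C+1+\varepsilon|x_1|$. Taking $\kappa\varepsilon\le c/2$, we get
$$\mathcal Le^{\kappa U}+\kappa e^{\kappa U}\le C(1+|x_1|)e^{|x_1|/2}\le\tfrac12e^V+C .$$
A multiple of $e^V+e^{\kappa U}$ therefore satisfies (A2).

### C. Accessibility

Let $X$ be large. The constant forcing $f_*=\mu X+(\gamma-\mu/X^2)/X$ gives the driver the equilibrium $x_*=(1/X,X,\mu/X^2)$. Its characteristic polynomial is
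$$t^3+2\mu t^2+(X^2+O(1))t+\mu X^2+O(1),$$
so it is stable by the Routh–Hurwitz criterion.

From any initial point, choose the forcing to move $x_2$ to $X$ and hold it there. Then $(x_1,x_3)$ obeys a stable linear system. Thus $x\to x_*$, and the forcing tends to $f_*$.

Put $\bar\varepsilon=(1-q)\varepsilon$. The response has an equilibrium with
$$y_{*1}=m,\qquad y_{*2}=m+\frac{\bar\varepsilon}{\sigma}(m-1/X),\qquad y_{*3}=my_{*2}/\beta$$
whenever $f_*=y_{*2}+my_{*3}-\rho m$. By the intermediate value theorem there is such an $m>1$, and $m\to\infty$ as $X\to\infty$.

Let $v=y-y_*$ and $\kappa=(y_{*3}-\rho)/\sigma>0$. Under the forcing just described,

$$
\frac12\frac{d}{dt}(\kappa v_1^2+v_2^2+v_3^2)
=-\kappa(\sigma+\bar\varepsilon)v_1^2-v_2^2-\beta v_3^2+y_{*2}v_1v_3+o(1)|v|
$$

as $t\to\infty$. The quadratic form is negative definite for large $X$, because $4\beta\kappa(\sigma+\bar\varepsilon)/y_{*2}^2\to4$. So every response tends to $y_*$. The same form proves linear stability of the response block, and the full Jacobian is block triangular. This establishes (A4) and the Corollary. ∎

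## IV. Why do the stripes work?

We now prove Theorem 1. Write
$$g=\varepsilon(x_1-y_1),\qquad s(\zeta)=\chi-(1-q).$$
The function $s$ has period $\ell$ and zero mean, and $q\le|s|\le1$. We call its jump points *edges*. Equation (1) gives

$$
d\zeta=(a+gs)\,dt+\nu\,dW,\qquad a=(n+\alpha e_2)\cdot G(y)-n_2F_2(x)+(1-q)g .
$$

The process $g$ is absolutely continuous in time.

Throughout, $C$ denotes a constant and $P$ a polynomial in $|Z|$. Neither depends on $\alpha$, $\ell$ or the parameter $\eta$ introduced below. A constant $C'$ may depend on $\alpha$ and $\eta$, but not on $\ell$. None of these depends on the initial data. A constant $C_K$ may depend on all parameters and on a compact set $K$ containing $Z(0)$.

### A. Removing the jumps

We use the transformation of Leobacher and Szölgyenyi [18], a local form of Zvonkin's idea. At an edge $\zeta_k$ where $s$ jumps by $j_k=\pm1$, let
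$$\Theta(\zeta)=j_k(\zeta-\zeta_k)|\zeta-\zeta_k|/(2\nu^2).$$
Cut this off smoothly in a small neighborhood of each edge. On any given ball, $(x,y)\mapsto(x,y-g\Theta e_1)$ is then a $C^1$ diffeomorphism.

The transformed equation has Lipschitz coefficients. Indeed, $s-\nu^2\Theta''/2$ is smooth, and every other occurrence of $s$ is multiplied by $\Theta$ or $\Theta'$, which vanish at the edges.

Assumption (A2) excludes explosion and gives $\sup_t\mathbb E\mathcal V(Z(t))\le C_K$. Hence Eq. (1) has pathwise unique global strong solutions, with the Feller and strong Markov properties.

### B. Three time averages

For a process $Y$ defined before a stopping time, write $Y\lesssim\kappa t$ if
$$Y(t)\le\kappa t+C_K+\mathcal M(t)$$
for a continuous martingale with $\mathcal M(0)=0$ and $\mathbb E\mathcal M(t)^2\le C_K(1+t)$. Apply Doob's inequality on $[0,L]$ and on the intervals $[2^{j-1}L,2^jL]$, and sum. For $\kappa>0$ and $L\ge1$ this gives

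$$
\mathbb P\{\mathcal M(t)\le L+\kappa t\ \text{for all }t\}\ge1-C_{K,\kappa}/L .\tag{3}
$$

Put $H=\mathcal V^{1/8}\ge1$.

**Lemma 1.**

(a) $H(t)^2+\int_0^tH^2\lesssim Ct$.

(b) *Let $\varphi$ have period $\ell\le1$ and zero mean, with $|\varphi|\le1$. Let $f$ be an Itô process whose value, drift and noise coefficient are bounded by $C'H$. Then* $\int_0^tf\varphi(\zeta)\lesssim C'\ell t$.

(c) *For every $\kappa\in(0,1)$ there is $g_0\in(0,1]$, independent of $\alpha$, such that* $\int_0^t\mathbf 1_{\{|g|<g_0\}}\lesssim C\kappa t$ *when $\ell$ is sufficiently small given $\alpha$.*

*Proof.* (a) Concavity and (A2) give $\mathcal LH^2\le C-cH^2/4$. The squared noise coefficient of $H^2$ is at most $C\mathcal V$. Now apply Itô's formula.

(b) Choose a periodic $\Psi$ with $\Psi''=\varphi$, $|\Psi'|\le\ell$ and $|\Psi|\le\ell^2$. The Itô–Tanaka formula [17] gives

$$
\frac{\nu^2}{2}f\varphi\,dt=d(f\Psi)-\Psi\,df-\Psi'\,(f\,d\zeta+d\langle f,\zeta\rangle).\tag{4}
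$$

The boundary term and the drift on the right are bounded by $C'\ell H^2$, and the noise coefficient by $C'\ell H$. So (a) applies.

Before proving (c), we obtain statement 3 of the theorem. Taking $f=\pm1$ and $\varphi=s$ in (b), and using Eq. (3), gives the time fraction. Next take $f=g$ and $\varphi=s$ in Eq. (4). Up to exit from a fixed ball, the supremum of $|\int_0^t gs|$ over a bounded time interval has expectation $O(\ell)$. This integral is the only extra term relative to the mean system. Gronwall's inequality, with (A2) to control exits, proves convergence to the mean system, uniformly for $Z(0)$ in compact sets.

(c) Let $h_j=(1-j|g|)_+$ and $U_j(Z)=\mathbb E_Z\int_0^\infty e^{-t}h_j\,dt$. For the mean system these functions are continuous and, by (A3), decrease to zero. Dini's theorem gives a $j$ for which they are at most $\kappa/2$ on the compact set $\{H^2\le1/\kappa\}$.

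For the striped system with small $\ell$, the convergence just proved gives $U_j\le\kappa$ on that set. Since $U_j\le1$, we have $U_j\le\kappa H^2$ everywhere. The process
$$U_j(Z(t))-U_j(Z(0))+\int_0^t(h_j-U_j)$$
is a martingale with bounded increments over unit intervals. It has a continuous version because the filtration is Brownian. Thus $\int_0^th_j\lesssim C\kappa t$ by (a). Take $g_0=1/(2j)$. ∎

### C. Nearby responses converge

**Lemma 2.** *For sufficiently small $\alpha$ and then $\ell$, every compact set $K$ has a radius $r_K>0$ with the following property. If $Z(0)\in K$ and $|\delta(0)|\le r_K$, then $\lambda^\perp\le-\lambda$ with probability at least $1/2$.*

*Proof.* Let $\zeta'$ be the value of (2) at $(x,y')$, and decompose the separation as
$$\xi=\zeta-\zeta',\qquad\omega=\delta-(n\cdot\delta)e_1 .$$
Then $n\cdot\omega=0$ and $n\cdot\delta=\xi-\alpha\omega_2$. So $|\xi|+\|\omega\|$ is comparable to $|\delta|$, uniformly in $\alpha$.

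We work before the first time $\tau$ at which this quantity equals $0$ or $\ell^2$. If it reaches zero, the responses agree forever by uniqueness.

The noise cancels in $\delta$, and the coupling cancels in $\omega$. Integrating $J$ along the segment from $y'$ to $y$ and using (A1), we find

$$
\dot\xi=g\,[s(\zeta)-s(\zeta')]+R,\qquad |R|+|\dot\omega|\le P(|\xi|+\|\omega\|),\tag{5}
$$

$$
\frac{d}{dt}\|\omega\|\le-\lambda_0\|\omega\|+P(|\xi|+\alpha\|\omega\|).\tag{6}
$$

*The jump term.* Let $T$ be the periodic primitive of $s$ with zero mean, so that $|T|\le\ell$. Define

$$
Q=\int_0^1T(\zeta-v\xi)\,dv,\qquad S=\int_0^1s(\zeta-v\xi)\,dv,\qquad S_1=\int_0^1v\,s(\zeta-v\xi)\,dv .
$$

Apply the Itô–Tanaka formula for each $v$ and integrate, using the stochastic Fubini theorem. The result is

$$
dQ=S\,d\zeta-S_1\dot\xi\,dt+\frac{\nu^2}{2}\,dA,\tag{7}
$$

where $A$, a signed sum of averaged local times at the edges, is continuous and of finite variation.

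If $\Psi'=T$, then $\xi Q=\Psi(\zeta)-\Psi(\zeta')$. Take Itô differentials of both sides. The first-order terms agree, because $\xi S=T(\zeta)-T(\zeta')$ and $Q-\xi S_1=T(\zeta')$. What remains is
$$\xi\,dA=[s(\zeta)-s(\zeta')]\,dt .$$
Equation (5) therefore gives $d|\xi|=|\xi|g\,dA+\operatorname{sgn}(\xi)R\,dt$.

To eliminate $A$, put
$$B=2gQ/\nu^2,\qquad u=|\xi|e^{-B}.$$
Since $|B|\le2\ell|g|/\nu^2$, we have $Pe^{|B|}\le CH$ once $\ell$ is small given $\alpha$. By Eq. (7) and Itô's formula,

$$
du=\big[e^{-B}\operatorname{sgn}(\xi)R+bu\big]dt-\frac{2gS}{\nu}\,u\,dW,\tag{8}
$$

where
$$b=\frac2{\nu^2}\big[g^2S(S-s)-gaS-Q\dot g+gS_1\dot\xi\big],\qquad s=s(\zeta).$$

Equation (8) is the mechanism: the stripes act on the separation as a multiplicative noise of strength $2gS/(\alpha D)$.

Let $I$ indicate that $\zeta$ is within $\ell^2$ of an edge. When $I=0$, we have $S=s$ and $|\dot\xi|\le P\ell^2$. Consequently,

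$$
\Big|b+\frac{2ga}{\nu^2}s\Big|\le C'H(\ell+I),\qquad S^2\ge q^2-I .\tag{9}
$$

*The growth rate.* For $0<\eta<1$, set
$$\Lambda=\eta u+\|\omega\|,\qquad\theta=\eta u/\Lambda\in[0,1].$$
The noise coefficient of $\ln\Lambda$ is $-2gS\theta/\nu$. By Eqs. (5), (6), (8) and (9), its drift is at most

$$
-\lambda_0+CH\Big(\eta+\alpha+\frac\theta\eta\Big)-\frac{2q^2g^2\theta^2}{\nu^2}-\frac{2ga\theta}{\nu^2}s+C'H(\ell+I).\tag{10}
$$

The third term comes from the Itô correction. Take $g_0$ from Lemma 1(c) with $\kappa=\eta^4$. When $|g|\ge g_0$, completing the square gives
$$\frac{CH\theta}{\eta}-\frac{2q^2g^2\theta^2}{\nu^2}\le\frac{CH^2\alpha^2}{\eta^2g_0^2}.$$
When $|g|<g_0$, use $H/\eta\le\eta H^2+\eta^{-3}$. Also $HI\le\ell^{1/2}H^2+\ell^{-1/2}I$. If $\alpha\le\eta^{3/2}g_0$, then (10) is at most

$$
-\lambda_0+C\eta H^2+C\eta^{-3}\mathbf 1_{\{|g|<g_0\}}-\frac{2ga\theta}{\nu^2}s+C'(\ell^{1/2}H^2+\ell^{-1/2}I).
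$$

Lemma 1 controls the integral of every term:

- Parts (a) and (c) bound the second and third terms by $C\eta t$.
- By Eqs. (5) and (8), the drift and noise coefficient of $\theta$ are at most $C'Pe^{|B|}$. The same bound then holds for $ga\theta$, so part (b) bounds the fourth term by $C'\ell t$.
- The mean of $I$ over a period is at most $4\ell$. Part (b), applied to $I$ minus its mean, gives $\int_0^tI\lesssim C'\ell t$.

Finally, $|\delta|\le C'e^{|B|}\Lambda$, $|B|\le C'\ell H^2$ and $\Lambda(0)\le C_K|\delta(0)|$. Hence, before $\tau$,

$$
\ln\frac{|\delta(t)|}{|\delta(0)|}\lesssim(-\lambda_0+C\eta+C'\sqrt\ell)\,t .
$$

Choose $\eta$, then $\alpha$, then $\ell$ so that this rate is below $-\lambda$. By Eq. (3), with probability at least $1/2$,
$$|\delta(t)|\le C_K|\delta(0)|e^{-\lambda t}\quad\text{for all }t<\tau .$$
If $|\delta(0)|$ is small enough, this bound prevents $|\xi|+\|\omega\|$ from ever reaching $\ell^2$. ∎

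### D. Distant responses meet

By (A2), the drift of $\mathcal V(x,y)+\mathcal V(x,y')$ is at most $-1$ outside a compact set $K_0$ that does not depend on $\alpha$ or $\ell$. The triple therefore visits $K_0$ at arbitrarily late times, almost surely.

Let $K$ be the closed unit ball around $Z_*$. We show that from $K_0$ the triple reaches the open set
$$\mathcal O=\{Z\in\operatorname{int}K,\ |\delta|<r_K\}$$
with probability bounded below. Assumption (A4) is not directly sufficient, since $r_K$ is smaller than the stripe period. We use noise paths that sweep rapidly across the stripes and average them out.

Define the *smoothed system* from the mean system by replacing $F$ with
$$\int_{-1/2}^{1/2}F(x+v\ell e_2/\alpha)\,dv,$$
and likewise for $G$. For fixed $\alpha$ these fields converge locally in $C^1$ to $F$ and $G$ as $\ell\to0$. For small $\ell$, the smoothed system with forcing $f_*$ therefore has an equilibrium inside $K$ that attracts a fixed neighborhood of $Z_*$.

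By (A4), continuity and compactness, finitely many paths suffice to bring both $(x,y)$ and $(x,y')$ into that neighborhood from anywhere in $K_0$, for all small $\ell$. Fix such an $\ell$, small enough also for Lemma 2. Continuing with the forcing $f_*$, we obtain for each triple in $K_0$ a path $w$ that takes the smoothed system into $\mathcal O$ at an integer time $t_1$.

Let $h$ be a triangular wave of period one, with $h(0)=0$ and range $[-\ell/(2\nu),\ell/(2\nu)]$. We claim that for some integer $m$ the following holds. Every solution of the striped equations that starts within $1/m$ of the given triple, and whose noise path satisfies

$$
\sup_{t\le t_1}|W(t)-w(t)-h(mt)|<1/m,\tag{11}
$$

lies in $\mathcal O$ at time $t_1$.

Otherwise there is a failing solution for every $m$. Stop these solutions on leaving a ball that contains the smoothed trajectory with a large margin. After subtracting $De_2W$ from each of $x,y,y'$, they are uniformly Lipschitz, so a subsequence converges uniformly.

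Along this subsequence, $\zeta$ equals a fixed continuous function plus $\nu h(mt)+o(1)$, and so does $\zeta'$. The wave $\nu h$ sweeps uniformly over one period of the piecewise constant function $s$. The integrals involving $s$ thus tend to zero, while those of $F$ and $G$ tend to their smoothed versions.

The limit solves the smoothed system and, by uniqueness, is the trajectory chosen above. In particular, the stopping is inactive for large $m$. Since $h(mt_1)=0$, the endpoints converge to a point of $\mathcal O$. This contradiction proves the claim.

Each event (11) has positive Wiener measure. A finite cover of $K_0$, followed by Lemma 2, shows that the event $\mathcal S=\{\lambda^\perp\le-\lambda\}$ has probability at least some $p_0>0$ from every point of $K_0$.

The event $\mathcal S$ is invariant under time shifts. Its conditional probability given the past is therefore at least $p_0$ at arbitrarily late times. By Lévy's zero–one law, this conditional probability converges to $\mathbf 1_{\mathcal S}$. Hence $\mathbb P(\mathcal S)=1$, which is statement 1.

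### E. The functional relation

The Feller property and (A2) give a stationary solution on the whole time axis, by the Krylov–Bogolyubov argument. Let $\pi_t$ be the conditional law of $y(t)$ given the driver's history up to $t$. That history determines the past increments of $W$, through the equation for $x_2$.

Given the history up to time zero, sample $y'(0)$ from $\pi_0$, independently of $y(0)$. Evolve both responses with the same future noise, which is independent of these data. Given the driver's history up to $t$, the points $y(t)$ and $y'(t)$ are then independent with law $\pi_t$.

By stationarity, $\mathbb E\min(1,|\delta(t)|)$ is constant. By statement 1, it tends to zero. So $\pi_t$ is a point mass almost surely. Statement 1 also shows that every other response converges to this one. This proves statement 2 and completes the proof of Theorem 1. ∎

## V. Uncoupling without noise

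The stripes need noise. For $D=0$, a region in the joint phase space gives a local result, which combines sliding mode control [19] with the idea of stabilizing an unstable state by small inputs [20]. We use Filippov's convention: $\chi$ may take any value in $[0,1]$ where the product defining the region below vanishes.

**Theorem 2.** *Let $D=0$, and let the driver move on a compact invariant set $\mathcal A$. Suppose that $G$ has a hyperbolic equilibrium $y^\circ$ and that no orbit in $\mathcal A$ spends positive time in $\{x_1=y_1^\circ\}$. Suppose also that, for some vector $k$, all eigenvalues of $J(y^\circ)-e_1k^{\mathsf T}$ have real part less than $-\lambda<0$.*

*Then for every $\varepsilon>0$ there are a continuous map $\Phi:\mathcal A\to\mathbb R^N$ and a vector $n$ such that, with*
$$\mathbb U=\{(x,y):(x_1-y_1)\,n\cdot(y-\Phi(x))>0\},$$
*the graph of $\Phi$ is invariant. Every response starting sufficiently close to it converges to it at exponential rate at least $\lambda$.*

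*Proof.* The Lyapunov equation for $J(y^\circ)-e_1k^{\mathsf T}$ gives $M$ and $\lambda_0>\lambda$ for which (A1) holds in a ball around $y^\circ$.

Let $\Gamma$ be the exponentially decaying Green function of $d/dt-J(y^\circ)$, and let $\phi_t$ be the driver's flow. For small $\varepsilon'\in(0,\varepsilon/2]$, the contraction principle gives a continuous solution $v=O(\varepsilon')$ of

$$
v(x)=\int_{\mathbb R}\Gamma(t)\big[G(y^\circ+v)-J(y^\circ)v+\varepsilon'(x_1-y_1^\circ-v_1)e_1\big](\phi_{-t}x)\,dt .
$$

Put $\Phi=y^\circ+v$. Then $\Phi(x(t))$ solves the response equation with $\chi=\varepsilon'/\varepsilon$, which is admissible on the graph.

Now let $\delta=y-\Phi(x)$, $\xi=n\cdot\delta$, $\omega=\delta-\xi e_1$ and $\Lambda=|\xi|+\|\omega\|$. We have
$$\dot\delta=G(y)-G(\Phi)+[(\varepsilon\chi-\varepsilon')(x_1-y_1)-\varepsilon'\delta_1]e_1 .$$
At almost every time with $\xi=0$, (A1) gives $\dot\Lambda\le-\lambda_0\Lambda$. When $\xi\ne0$, the switching rule gives
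$$\dot\Lambda\le C\Lambda-\varepsilon'|x_1-y_1|,$$
with $C$ independent of small $\varepsilon'$.

The time spent in $\{|x_1-y_1^\circ|\le3d\}$ during a unit interval is upper semicontinuous on $\mathcal A$ and decreases to zero as $d\downarrow0$. By Dini's theorem, fix $d>0$ so that this time is everywhere at most $(\lambda_0-\lambda)/(C+\lambda_0)$. Then take $\varepsilon'$ so small that $|\Phi_1-y_1^\circ|\le d$.

For small $\Lambda$ we have $|x_1-y_1|\ge d$ outside these times, and hence $\dot\Lambda\le-\lambda_0\Lambda$. During these times, $\dot\Lambda\le C\Lambda$. Integration gives $\Lambda(t)\le C\Lambda(0)e^{-\lambda t}$, which also keeps $\Lambda$ small. ∎

This state is not a quenched one, since the first response equation recovers $x_1(t)$ from $\Phi(x(t))$. Both examples of Ref. [5] satisfy the hypotheses, for *every* $\lambda$.

*Dynamo–Lorenz.* Use the parameters of Sec. III and $y^\circ=(m,m,\rho-1)$, with $m^2=\beta(\rho-1)$. This point is hyperbolic because $(\sigma+\beta+1)(\sigma+\rho)\ne2\sigma(\rho-1)$. The pair $(J(y^\circ),e_1)$ is controllable because $m(m^2+2-\beta)\ne0$, so its eigenvalues can be placed freely.

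By analyticity, an orbit spending positive time in $\{x_1=m\}$ stays there. Its other two equations then form a stable linear system, so a bounded complete orbit is an equilibrium. That would require $\mu m^2=\gamma+\mu/m^2$, which is false.

*Rössler and transformed Rössler.* The transformation in Ref. [5] preserves $y_1$ and the coupling direction, so it suffices to treat
$$F=G=(-y_2-y_3,\ y_1+ay_2,\ b+y_3(y_1-c)),\qquad a=b=0.2,\quad c=5.7 .$$
Take the equilibrium with $y_1^\circ=(c-\sqrt{c^2-4ab})/2$. Its characteristic polynomial has negative linear coefficient and nonzero constant term, so it is hyperbolic. The pair is controllable because $y_3^\circ\ne0$ and $y_1^\circ-c\ne a$. A bounded complete orbit in $\{x_1=y_1^\circ\}$ must be this equilibrium, so any $\mathcal A$ not containing it qualifies.

## VI. Discussion and conclusions

We have proved that, for a class of noisy nonidentical oscillators, transient uncoupling has neither a lower threshold in the coupling nor an upper threshold in the noise. For the dynamo–Lorenz parameters of Ref. [5], every pair $\varepsilon>0$, $D>0$ admits stripes that synchronize all initial conditions almost surely, at any prescribed rate below $1$. This includes the parameters at which the simulations of Refs. [3,5] found ordinary coupling to fail. We have not proved that failure itself.

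The proof also identifies what local eigenvalue criteria leave out. They compare the Jacobians of the coupled and uncoupled flows. For identical units the coupling term vanishes in synchrony, and these Jacobians describe the whole linearization. For nonidentical units it does not vanish, and the boundary of $\mathbb U$ contributes as well. In Eq. (8) that contribution grows like $1/\alpha$ at fixed coupling strength.

The results have limits. We give no numerical values for $\alpha$ and $\ell$ and no bound on the transient. At weak coupling the transient may be very long, because the responses must first come very close to each other. Theorem 1 relies on the noise being common and white at the scale of the stripes, and we have not verified its assumptions for the noisy Rössler system. Theorem 2 is local, uses the driver's full state, and stabilizes a small oscillation by sliding motion. Sharp transient estimates, and a global noise-free theorem with a region in the response space alone, remain open.
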